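\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=.3em,topsep=.4em,leftmargin=2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Periodic tilings of the line by several tiles\\ via reduction to mask equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tilings of the real line by translates of one bounded set are periodic.
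We prove a periodic tiling theorem for any finite number of tiles, with
no regularity assumption. If finitely many compactly supported integrable
functions tile the line at a nonzero level, then they do so along finitely
many arithmetic progressions. In particular, the line has no finite
aperiodic set of bounded measurable tiles, even if reflections are allowed.
The corresponding statement for $k$-fold tilings holds exactly when
$k\in\{1,2,3,4,6\}$. The proof replaces the tiling identity by finitely
many equations with integer masks, whose solutions can be cut and repeated.
\end{abstract}

\section{Introduction}

Let $f_1,\ldots,f_m$ be complex integrable functions on $\R$ with compact
support. A \emph{tiling at level $w$} consists of multisets
$\Lambda_1,\ldots,\Lambda_m\subset\R$ such that
\begin{equation}\label{eq:tiling}
 \sum_{i=1}^m\sum_{t\in\Lambda_i}f_i(x-t)=w\qquad\text{for almost every }x.
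\end{equation}
The multisets are required to have \emph{bounded density}: the number of
points in a unit interval is uniformly bounded. This is automatic when the
$f_i$ are nonnegative and have positive integrals. If the $f_i$ are
indicators of sets and $w=k$, we speak of a \emph{$k$-fold tiling} by
these sets, and simply of a tiling when $k=1$. A tiling is \emph{periodic}
if the $\Lambda_i$ have a common nonzero period.

For one tile, the subject rests on periodicity. A tiling of $\Z$ by one
finite set is periodic~\cite{Newman}, so it is described by an identity
between mask polynomials. Coven and Meyerowitz~\cite{CM} proposed
cyclotomic conditions for the existence of such a tiling, and Li, Wu, Hu,
Wang, Wang and Zhu~\cite{Li} recently proved that these conditions
characterize all integer tiles; see also~\cite{Prajapati}. Lagarias and
Wang~\cite{LW} reduced tilings of $\R$ by one bounded region to the
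integer case. Leptin and M\"uller~\cite{LM} and Kolountzakis and
Lagarias~\cite{KL} proved that, for one nonnegative function of compact
support, the translation set is a finite union of arithmetic progressions
$a+b\Z$. This fails without compact support~\cite{KLev}.

These results do not cover two tiles, or one tile together with its mirror
image. When $m=1$, the Fourier transform of the translation set is
supported, away from the origin, on the zeros of $\widehat f_1$, and
Cohen's idempotent theorem applies. When $m\ge2$ there is no such
restriction: two intervals can be laid in any order. The question is then
whether \emph{some} tiling is periodic. For finite subsets of $\Z$ the
answer is yes by the pigeonhole principle; see~\cite{CGST} for the
resulting symbolic systems. On $\R$ the relative positions of overlapping
tiles range over a continuum, and that argument is unavailable. In the
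plane the answer is no~\cite{Berger}, even for congruent copies of one
polygon~\cite{SMKG}.

We answer the question on the line for arbitrary tiles of compact support.

\begin{theorem}\label{thm:main}
If compactly supported integrable functions $f_1,\ldots,f_m$ admit a tiling
of $\R$ at level $w\ne0$, then they admit a tiling at level $w$ in which
each $\Lambda_i$ is a finite union of arithmetic progressions.
\end{theorem}

The unions are counted with multiplicity and may be empty. The progressions
cannot always be chosen with commensurable differences.

The main step is a passage from functions to masks
(Theorem~\ref{thm:relation}). It says that translation sets satisfying a
linear relation with compactly supported coefficients also satisfy one with
finitely supported integer coefficients. We first produce a relation whose
coefficients are square summable on the \emph{discrete} group $\R$. Their
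decay splits all local configurations into clusters from a finite list, and
a dimension count then gives finite support. Elimination turns
\eqref{eq:tiling} into a finite system of mask equations. Finally we cut a
solution at two places and continue its connected pieces periodically, each
with its own period. Section~\ref{sec:example} gives a pair of sets for
which different periods are unavoidable.

Two ideas are borrowed. Counting dimensions on F{\o}lner sets is a known
way to obtain finitely supported solutions, used for group algebras by
Elek~\cite{Elek} and for operators on Delone sets in~\cite{KLS}. The study
of configurations through their polynomial annihilators follows Kari and
Szabados~\cite{KS}. Those settings have finitely many local configurations
from the outset, and ours does not.

For sets, the theorem determines the levels at which a periodic tiling is
guaranteed.

\begin{corollary}\label{cor:sets}
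\begin{enumerate}
 \item If finitely many bounded measurable sets of positive measure tile
 $\R$ by translations, or by translations and reflections, then they admit
 a periodic tiling of the same kind.
 \item Let $k\ge1$. Every such family that admits a $k$-fold tiling admits
 a periodic $k$-fold tiling if and only if $k\in\{1,2,3,4,6\}$.
\end{enumerate}
\end{corollary}

At level one we also describe all tilings: they are the paths in a finite
directed graph (Theorem~\ref{thm:graph}).

We do not obtain a cyclotomic criterion for several tiles. Nor do our
results decide whether spectral sets on the line tile, the question left
in~\cite{Li}; for recent progress on it, see~\cite{FK,SW,TZ}.

\section{Combs and masks}

A \emph{comb} is a function $\sigma:\R\to\Z$ with
\[
 \sup_{x\in\R}\sum_{x\le t\le x+1}|\sigma(t)|<\infty.
\]
Multisets of bounded density are the nonnegative combs. A \emph{mask} is a
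comb of finite support, and $\delta_t$ is the mask of the point $t$. Under
convolution the masks form the group ring $\Z[\R]$. It is an integral
domain, since leftmost coefficients multiply.

If $h$ has bounded support and $\sigma$ is a comb, or if $h$ is arbitrary
and $\sigma$ is a mask, then
\[
 (h*\sigma)(y)=\sum_t\sigma(t)h(y-t)
\]
is a finite sum, also written $\sigma*h$. For vectors
$h=(h_1,\ldots,h_m)$ and $\sigma=(\sigma_1,\ldots,\sigma_m)$, put
\[
 h\cdot\sigma=\sum_{i=1}^m h_i*\sigma_i.
\]
Thus~\eqref{eq:tiling} reads $f\cdot\sigma=w$ almost everywhere. The
support of a vector is the set of points where some component is nonzero.
We write
\[
 \|h\|^2=\sum_{i}\sum_{x\in\R}|h_i(x)|^2,
\]
with counting measure on $\R$. If $\|h\|<\infty$, then $h(x_r)\to0$ along
every sequence of distinct points $x_r$, even a convergent one.

\begin{lemma}[Propagation]\label{lem:propagate}
Let $q$ be a nonzero mask whose support has diameter $\ell$. If $q*F=0$
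almost everywhere, and $F=0$ almost everywhere on an interval of length
greater than $\ell$, then $F=0$ almost everywhere.
\end{lemma}
\begin{proof}
This is clear if $\ell=0$. Otherwise let $\gamma$ be the least distance
between points of the support of $q$. The equation expresses $F(x)$ through
finitely many values $F(x-s)$ with $\gamma\le s\le\ell$. Hence the interval
on which $F$ vanishes extends by $\gamma$ to the right. It extends to the
left in the same way, and we iterate.
\end{proof}

\section{From functions to masks}

\subsection{A truncation lemma}

All identities in the next three lemmas hold at every point.

\begin{lemma}[Truncation]\label{lem:truncate}
Let $h:\R\to\C^m$ be nonzero and supported in $[0,L]$, where $L$ is a
positive integer. Let $\kappa_1,\ldots,\kappa_p$ be vectors of masks and
$I_1,\ldots,I_p$ intervals, with $h\cdot\kappa_a=0$ on $I_a$. There is a
function $\nu:\R\to\C^m$, with finite support in $[0,L+1)$, such that:
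\begin{enumerate}
 \item $(\nu\cdot\kappa_a)(y)=0$ whenever $[y-1,y]\subset I_a$;
 \item $\|\nu\|=1$, and $|\nu_i(x)|^2\ge 1/(2m(L+1))$ for some $i$ and $x$;
 \item the support of $\nu$ lies in one coset of the group generated by $1$
 and the supports of the $\kappa_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be the union of the supports of the $\kappa_a$, let $D=S-S$, and
let $\Gamma$ be the group in (iii). The group $\Gamma/\Z$ is finitely
generated and abelian. Taking its torsion subgroup times a large box, we
find a set $\overline F\subset\Gamma/\Z$ of finite size $N\ge1$ with
\[
 |(\overline F+D)\setminus\overline F|\le\frac{N}{2m(L+1)}.
\]
Its preimage $F_0\subset\Gamma$ has $N$ points in each half-open unit
interval. Let $\gamma>0$ be the least distance between points of $F_0$. Let
$x_0$ be the infimum of the support of $h$, choose $z<x_0+\gamma$ with
$h(z)\ne0$, and set $F=z+F_0$.

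The $N$ translates $h(\,\cdot-s)$, for $s\in F_0\cap[0,1)$, are supported
in $[0,L+1)$. They are linearly independent on $F$. Indeed, in a nontrivial
combination, take the least $s$ with nonzero coefficient and evaluate at
$z+s$. Every $s'>s$ contributes zero, because $z+s-s'<x_0$.

The set
\[
 B=\bigl((F+D)\setminus F\bigr)\cap[0,L+1)
\]
has at most $N/(2m)$ points. The combinations $h'$ of our translates that
vanish on $B$ therefore form a space of dimension at least $N/2$. By
independence on $F$, their truncations $\nu=\one_Fh'$ form a space $V$ of
the same dimension.

Every $\nu\in V$ satisfies (iii). For (i), note that
$(\nu\cdot\kappa_a)(y)$ uses only values on $y-S$. If this set misses $F$,
the sum is zero. Otherwise it lies in $F+D$, where $\nu=h'$. The sum is
then $(h'\cdot\kappa_a)(y)$, which is zero when $[y-1,y]\subset I_a$.

Finally, $V$ lies in a coordinate space of dimension $m(L+1)N$. The
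orthogonal projection $\Pi$ onto $V$ has trace at least $N/2$, so
$\|\Pi e\|^2\ge1/(2m(L+1))$ for some coordinate vector $e$. The vector
$\nu=\Pi e/\|\Pi e\|$ satisfies (ii).
\end{proof}

The bound in (ii) does not depend on the equations. This allows us to
impose infinitely many of them.

\begin{lemma}[A square-summable relation]\label{lem:l2}
Let $\sigma$ be a vector of combs. Suppose that $g\cdot\sigma=0$ for some
nonzero $g:\R\to\C^m$ of bounded support. Then $h\cdot\sigma=0$ for some
$h:\R\to\C^m$ of bounded support with $0<\|h\|<\infty$.
\end{lemma}
\begin{proof}
Translate $g$ so that it is supported in $[0,L]$, with $L$ a positive
integer. Let $\Gamma$ be the countable group generated by $1$ and the
support of $\sigma$. For a large integer $R$, let $\kappa$ be the
restriction of $\sigma$ to $[-R,R]$. Then $g\cdot\kappa=0$ on $[-R+L,R]$,
and Lemma~\ref{lem:truncate} gives $\nu$ with
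\[
 \nu\cdot\sigma=\nu\cdot\kappa=0\quad\text{on }[-R+L+1,R].
\]
Translate $\nu$ so that the point $x$ in (ii) moves to $0$, and call the
result $\nu^R$. It is supported in $\Gamma\cap[-L-1,L+1]$, and
$\nu^R\cdot\sigma=0$ on $[-R+L+1,R-L-1]$.

A subsequence of $(\nu^R)$ converges pointwise to a function $h$. We have
$\|h\|\le1$, and $h(0)\ne0$ by (ii). For fixed $y$, the number
$(\nu^R\cdot\sigma)(y)$ is a fixed finite linear combination of values of
$\nu^R$. Hence $h\cdot\sigma=0$.
\end{proof}

\subsection{Clusters}

Fix $h$ and $\sigma$ as in the conclusion of Lemma~\ref{lem:l2}, with $h$
translated into $[0,L]$ for a positive integer $L$. For $n\in\Z$, define
\[
 \sigma^{(n)}(t)=
 \begin{cases}\sigma(n+t),&-L-2\le t\le2,\\0,&\text{otherwise.}\end{cases}
\]
Then $h\cdot\sigma^{(n)}=0$ on $[-2,2]$. A \emph{cluster} is a pair
$(\kappa,I)$, where $\kappa$ is a vector of masks supported in $\Gamma$,
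the interval $I$ has rational endpoints, and $h\cdot\kappa=0$ on $I$. Here
$\Gamma$ is again generated by $1$ and the support of $\sigma$.

\begin{lemma}[Finitely many clusters]\label{lem:clusters}
There is a finite list of clusters such that every $\sigma^{(n)}$ is a
finite sum
\begin{equation}\label{eq:clusters}
 \sigma^{(n)}=\sum_b\delta_{x_b}*\kappa_b,\qquad I_b+x_b\supset[-1,1],
\end{equation}
with each $(\kappa_b,I_b)$ in the list.
\end{lemma}
\begin{proof}
There are countably many clusters; enumerate them. If the lemma fails, then
for each $r$ some $\sigma^{(n_r)}$ has no expression~\eqref{eq:clusters}
using the first $r$ clusters.

The numbers of support points of the $\sigma^{(n)}$, and their integer
values, are uniformly bounded. After passing to a subsequence, we may write
\[
 \sigma^{(n_r)}=\sum_{l=1}^{p}c_l\,\delta_{x_{l,r}},\qquad c_l\in\Z^m,
\]
where $p$ and the $c_l$ are fixed and each $x_{l,r}$ converges in $\R$. We
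may also assume that each difference $x_{l,r}-x_{l',r}$ is either constant
in $r$ or takes pairwise distinct values. Group together the indices with
constant differences, and choose a base point in each group. This gives
\[
 \sigma^{(n_r)}=\sum_b\delta_{y_{b,r}}*\kappa_b,\qquad y_{b,r}\to y_b,
\]
where the $\kappa_b$ are fixed and supported in $\Gamma$. For $b\ne b'$,
the numbers $y_{b,r}-y_{b',r}$ are pairwise distinct.

Fix $b$ and $u$ with $|u+y_b|<2$. For large $r$,
\[
 0=(h\cdot\sigma^{(n_r)})(u+y_{b,r})
 =(h\cdot\kappa_b)(u)
 +\sum_{b'\ne b}(h\cdot\kappa_{b'})(u+y_{b,r}-y_{b',r}).
\]
Each $h\cdot\kappa_{b'}$ is square summable and is evaluated along a
sequence of distinct points. The last sum thus tends to zero, and
$h\cdot\kappa_b=0$ on $(-2,2)-y_b$. Choose $I_b$ with rational endpoints
and
\[
 [-3/2,3/2]\subset I_b+y_b\subset(-2,2).
\]
For large $r$, the pairs $(\kappa_b,I_b)$ are among the first $r$ clusters
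and $I_b+y_{b,r}\supset[-1,1]$. This contradicts the choice of $n_r$.
\end{proof}

\subsection{The finite relation}

\begin{theorem}\label{thm:relation}
Let $g_1,\ldots,g_m$ be compactly supported integrable functions, not all
zero almost everywhere, and let $\sigma_1,\ldots,\sigma_m$ be combs. If
$g\cdot\sigma=0$ almost everywhere, then $\nu\cdot\sigma=0$ for some
nonzero vector of masks $\nu$.
\end{theorem}
\begin{proof}
Convolve $g$, with respect to Lebesgue measure, with a continuous compactly
supported function close to the point mass at zero. We may then assume that
$g$ is continuous and nonzero, and that $g\cdot\sigma=0$ everywhere. Take
$h$ from Lemma~\ref{lem:l2}, supported in $[0,L]$. Apply
Lemma~\ref{lem:truncate} to $h$ and the list in Lemma~\ref{lem:clusters}.

The resulting $\nu$ is nonzero and has finite support in $[0,L+1)$. For
$n\in\Z$ and $0\le y\le1$, equation~\eqref{eq:clusters} gives
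\[
 (\nu\cdot\sigma)(n+y)=(\nu\cdot\sigma^{(n)})(y)
 =\sum_b(\nu\cdot\kappa_b)(y-x_b)=0.
\]
Thus $\nu\cdot\sigma=0$. This is a homogeneous linear system with integer
coefficients in the finitely many values of $\nu$ on its support. Having a
nonzero complex solution, it has a nonzero integer solution.
\end{proof}

\section{Mask equations for a tiling}

Throughout this section and the proof of Theorem~\ref{thm:main}, fix
nonnegative combs $\sigma_i$ with $f\cdot\sigma=w\ne0$. After a
translation, all the $f_i$ are supported in $[0,L]$.

\subsection{Elimination}

A matrix of masks acts on vectors of combs by convolution.

\begin{proposition}\label{prop:system}
There are a nonzero mask $q$ with $\sum_tq(t)=0$ and an $m\times m$ matrix
of masks $P$ such that $P\sigma=0$ and
\begin{equation}\label{eq:system}
 q*(f\cdot\rho)=f\cdot(P\rho)\quad\text{almost everywhere}
\end{equation}
for every vector of combs $\rho$.
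\end{proposition}
\begin{proof}
Choose a maximal set $J\subset\{1,\ldots,m\}$, possibly empty, such that
the $\sigma_j$ with $j\in J$ are linearly independent over $\Z[\R]$. For
$i\notin J$, there is a mask $q_i\ne0$ such that $q_i*\sigma_i$ lies in
their span. Let $q$ be the product of $\delta_0-\delta_1$ and all the
$q_i$. Then $q\ne0$, its values sum to zero, and there are masks $p_{ij}$
with
\[
 q*\sigma_i=\sum_{j\in J}p_{ij}*\sigma_j\qquad(i\notin J).
\]
Define
\[
 (P\rho)_i=q*\rho_i-\sum_{j\in J}p_{ij}*\rho_j\quad(i\notin J),
 \qquad (P\rho)_i=0\quad(i\in J).
\]
Then $P\sigma=0$, and for every $\rho$,
\[
 q*(f\cdot\rho)-f\cdot(P\rho)=\sum_{j\in J}g_j*\rho_j,
 \qquad g_j=q*f_j+\sum_{i\notin J}p_{ij}*f_i.
\]
The left side vanishes for $\rho=\sigma$. By Theorem~\ref{thm:relation}
and the choice of $J$, every $g_j$ is zero almost everywhere.
\end{proof}

\subsection{Two matching cuts}

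List the tiles of $\sigma$, with multiplicity, as pairs $(i_j,t_j)$,
$j\in\Z$, where $i_j$ is the type and $t_j\le t_{j+1}$. Since $w\ne0$, the
positions are unbounded in both directions and $t_{j+1}-t_j\le L$.

Let $S$ be the union of the supports of the entries of $P$. Join distinct
indices $j,j'$ by an edge when $t_j-t_{j'}\in S-S$. By bounded density,
there is an integer $K\ge1$ such that $|j-j'|\le K$ on every edge.
Intervals of indices will denote the subgraphs that they induce.

For $N\ge2K$, the \emph{$N$-pattern at $n$} records the types, the edges,
and the differences $t_j-t_{j'}$ along edges in $[n-N,n+N]$, with indices
shifted by $-n$. There are finitely many $N$-patterns. Put
\[
 W_n=\{n,\ldots,n+K-1\}.
\]
Let $\pi_N(n)$ be the partition of $W_n$ by the components of $[n-N,n+N]$,
regarded as a partition of $\{0,\ldots,K-1\}$. It is determined by the
$N$-pattern, and can only become coarser as $N$ increases.

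\begin{lemma}\label{lem:cuts}
For every positive integer $d_0$ there are $N\ge2K$, $d\ge d_0$, and $n$
such that the $N$-patterns at $n$ and $n'=n+d$ agree, and the components of
$[n-N,n'+N]$ induce the partition $\pi_N(n)$ on both $W_n$ and $W_{n'}$.
\end{lemma}
\begin{proof}
Call a partition $\pi$ frequent if, for some $N\ge2K$, the set of $n\ge0$
with $\pi_N(n)=\pi$ has positive upper density. Choose a frequent $\pi$
with no strictly coarser frequent partition, and a corresponding $N$. Some
$N$-pattern giving $\pi$ occurs on a set $E$ of positive upper density.
Among sufficiently many translates $E-rd_0$, two intersect in a set of
positive upper density. Hence $E\cap(E-d)$ has positive upper density for
some $d\ge d_0$.

By the choice of $\pi$, the $n\ge0$ for which $\pi_{N+d}(n)$ is strictly
coarser than $\pi$ have density zero. We can therefore choose
$n\in E\cap(E-d)$ with $\pi_{N+d}(n)=\pi_{N+d}(n+d)=\pi$. The interval
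$[n-N,n'+N]$ lies between the neighbourhoods of radii $N$ and $N+d$ of
each of $n,n'$, which proves the lemma.
\end{proof}

\subsection{The pieces between the cuts}

Take $N,n,n'$ from Lemma~\ref{lem:cuts}, with $d>2K$. For a component $C$
of $[n-N,n'+N]$, let $\mu_C$ be the vector of masks counting the tiles
$j\in C$ with $n\le j<n'$.

If $C$ meets $W_{n'}$, the lemma gives a unique component $\phi(C)$ with
\[
 C\cap W_{n'}=(\phi(C)\cap W_n)+d.
\]
The map $\phi$ is a bijection from the components meeting $W_{n'}$ to those
meeting $W_n$. Put
\[
 \tau_C=t_{j+d}-t_j\qquad(j\in\phi(C)\cap W_n).
\]
This does not depend on $j$. Indeed, any two choices are joined by a path
in $[n-N,n+N]$, and the shifted path has the same differences along its
edges. Writing $T=t_{n'}-t_n$, we also have
\begin{equation}\label{eq:advance}
 \tau_C\ge T-KL.
\end{equation}

\begin{lemma}\label{lem:boundary}
There are vectors of masks $\beta_C$, equal to zero unless $C$ meets $W_n$,
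such that
\begin{equation}\label{eq:boundary}
 P\mu_C=\delta_{\tau_C}*\beta_{\phi(C)}-\beta_C.
\end{equation}
The first term on the right is omitted when $\phi(C)$ is undefined.
\end{lemma}
\begin{proof}
For $1\le e\le m$ and $y\in\R$, write $c_j(e,y)=P_{e,i_j}(y-t_j)$ and
\[
 Q(e,y)=\{j:c_j(e,y)\ne0\}.
\]
This set is a clique of the graph, and $\sum_jc_j(e,y)=0$ because
$P\sigma=0$. Say that it \emph{crosses} $n$ if it contains an index less
than $n$ and an index at least $n$. In that case it meets $W_n$ and lies in
one component. Define
\[
 (\beta_C)_e(y)=\sum_{j<n}c_j(e,y)
\]
if $Q(e,y)$ crosses $n$ and lies in $C$, and let it be zero otherwise.

The value $(P\mu_C)_e(y)$ is zero unless $Q(e,y)\subset C$. If
$Q(e,y)\subset C$, it equals $\sum_{n\le j<n'}c_j(e,y)$. No clique crosses
both cuts. If it crosses neither, this sum is zero. If it crosses $n$, the
sum is $-(\beta_C)_e(y)$. If it crosses $n'$, the sum is
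$\sum_{j<n'}c_j(e,y)$.

It remains to match the cliques at the two cuts. Let $j\in W_n$ and
$\tau=t_{j+d}-t_j$. Since the patterns agree, $l\mapsto l+d$ maps the
neighbours of $j$ onto those of $j+d$, preserves types, and adds $\tau$ to
positions. Thus $j+d\in Q(e,y)$ if and only if $j\in Q(e,y-\tau)$, and then
\[
 Q(e,y)=Q(e,y-\tau)+d,
\]
with equal coefficients. This identifies the cliques in $C$ crossing $n'$
with the cliques in $\phi(C)$ crossing $n$, translated by $\tau_C$. Their
contribution is $\delta_{\tau_C}*\beta_{\phi(C)}$.
\end{proof}

\section{Periodic continuation and the main theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $\ell$ be the diameter of the support of $q$. By bounded density, we
can choose $d_0>2K$ in Lemma~\ref{lem:cuts} so large that
$T>(2K+1)L+\ell$.

For a component $C$, put $C_r=\phi^r(C)$ for all $r\in\Z$ for which this is
defined. Set $s_0=0$ and $s_{r+1}=s_r+\tau_{C_r}$, and define the
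\emph{strand}
\[
 \rho_C=\sum_r\delta_{s_r}*\mu_{C_r}.
\]
Since $\phi$ is a partial injection of a finite set, either $C$ lies on a
cycle of $\phi$ or the sum is finite. In the first case $\rho_C$ is a
periodic vector of nonnegative combs. The sum of the $\tau_{C_r}$ around
the cycle is a period, and it is positive by~\eqref{eq:advance}.

Equation~\eqref{eq:boundary} telescopes to $P\rho_C=0$. No end terms remain
in the finite case, because the first component misses $W_n$ and the last
misses $W_{n'}$. Therefore $\rho=\sum_C\rho_C$ satisfies
\[
 q*(f\cdot\rho-w)=0
\]
by Proposition~\ref{prop:system}.

By~\eqref{eq:advance}, the terms with $r\ge1$ are supported in
$[t_{n'}-KL,\infty)$, and those with $r\le-1$ in $(-\infty,t_n+KL]$. The
terms with $r=0$ together count the tiles $n\le j<n'$ of $\sigma$. Hence
$\rho=\sigma$ on $(t_n+KL,t_{n'}-KL)$, and
\[
 f\cdot\rho=w\quad\text{almost everywhere on }(t_n+KL+L,\ t_{n'}-KL).
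\]
This interval has length greater than $\ell$. Lemma~\ref{lem:propagate}
gives $f\cdot\rho=w$ almost everywhere on $\R$.

If $\rho_C$ is a finite strand, then $f\cdot\rho_C$ has compact support and
is annihilated by $q$. It is zero by the same lemma. We may thus delete the
finite strands. What remains is a finite sum of periodic vectors of
nonnegative combs, so each of its components is a finite union of
arithmetic progressions.
\end{proof}

\medskip

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:sets}}]
Apply Theorem~\ref{thm:main} to a $k$-fold tiling, and group the
progressions into classes with commensurable differences. Each class $c$
has a common period $p_c$. The sum $F_c$ of the indicators of its tiles is
$p_c$-periodic, and $\sum_cF_c=k$.

The product of the masks $\delta_0-\delta_{p_{c'}}$, $c'\ne c$, annihilates
every $F_{c'}$ with $c'\ne c$, and hence takes $F_c$ to a constant. It
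multiplies the Fourier coefficient of $F_c$ at $r/p_c$ by
\[
 \prod_{c'\ne c}\bigl(1-e^{-2\pi i rp_{c'}/p_c}\bigr),
\]
which is nonzero for $r\ne0$. Thus $F_c$ equals a positive integer $k_c$
almost everywhere, and $\sum_ck_c=k$.

If $k\in\{1,2,3,4,6\}$, every partition of $k$ has a part dividing $k$.
Superposing $k/k_c$ translates of the corresponding class gives a periodic
$k$-fold tiling. The case $k=1$ proves (i), since reflections are handled
by adding the reflected sets to the family. Section~\ref{sec:example} gives
a counterexample for every other $k$.
\end{proof}

\section{All tilings at level one}

Let $\Omega_1,\ldots,\Omega_m$ be bounded measurable sets of positive
measure. The \emph{hull} of a tile is the closed interval between its
essential infimum and essential supremum. Rescale so that all hulls have
length at most one. There is an integer $K\ge1$ such that, in any tiling,
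at most $K$ hulls meet $[-6,6]$.

Put $\eta=1/(4K)$. In each $\Omega_i$, mark a Lebesgue density point within
$\eta$ of the left end of its hull, and one within $\eta$ of the right end.
Choose $0<\eps\le\eta/2$ such that, at every marked point $y$,
\begin{equation}\label{eq:density}
 |[y-s,y+s]\setminus\Omega_i|\le s/4\qquad(0\le s\le2\eps).
\end{equation}
The marks are translated with the tiles.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $(X_j)$ be a family of at most $K$ tiles, and let $|u_j|\le\eps$.
Suppose that both $(X_j)$ and $(X_j+u_j)$ cover almost every point of
$[-6,6]$ exactly once. Then $u_j$ has the same value for all $X_j$ whose
hull meets $[-1,1]$.
\end{lemma}
\begin{proof}
The Lipschitz function
\[
 \Psi(x)=\sum_j\int_0^{u_j}\one_{X_j}(x-s)\,ds
\]
has derivative $\sum_j(\one_{X_j}(x)-\one_{X_j}(x-u_j))$. It is therefore a
constant $c$ on $[-6,6]$. Its positive terms and its negative terms each
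total at most $\eps$ in absolute value at $x=0$, so $|c|\le\eps$. Put
$v_j=u_j-c$. Subtracting
$\sum_j\int_0^c\one_{X_j}(y+c-s)\,ds=c$ from $\Psi(y+c)$ gives
\begin{equation}\label{eq:flux}
 \sum_j\int_0^{v_j}\one_{X_j}(y-s)\,ds=0\qquad(|y|\le5).
\end{equation}

Call $X_j$ \emph{near} $y$ if its hull is within $2\eps$ of $y$, and let
$M(y)$ be the largest $|v_j|$ among such tiles. Only these tiles contribute
to~\eqref{eq:flux}. Suppose that $y\in[-5,5]$ is a marked point of $X_j$.
By~\eqref{eq:density}, the $j$th term has absolute value at least
$|v_j|-M(y)/4$, and the other terms total at most $M(y)/4$. Hence
\begin{equation}\label{eq:double}
 M(y)\ge2|v_j|.
\end{equation}

Assume that $M(x)>0$ for some $x\in[-1,1]$. Start with a tile attaining
$M(x)$. As long as the current tile is not near $3$, take its right marked
point $y$ and pass to a tile attaining $M(y)$. The left end of the new hull
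is less than $3$, and its right end has decreased by at most
$\eta+2\eps\le2\eta$. During the first $K$ steps, the marked points used
thus lie in $[x-1/2,3]$, and~\eqref{eq:double} applies. No tile can repeat,
so the process stops at a tile near $3$. At least one step was needed, and
therefore $M(3)\ge2M(x)$.

Starting at $3$ and using left marked points gives $M(x)\ge2M(3)$ in the
same way. This is a contradiction, so $M=0$ on $[-1,1]$.
\end{proof}

List the distinct left ends of the hulls in a tiling as
$\cdots<x_n<x_{n+1}<\cdots$. The \emph{state} at $x_n$ is the family of
tiles whose hull contains $x_n$, translated by $-x_n$. Form a directed
graph whose vertices are the states occurring in tilings. Whenever two
states occur consecutively, join them by an edge labelled $x_{n+1}-x_n$.

\begin{theorem}\label{thm:graph}
This labelled graph is finite. The tilings by $\Omega_1,\ldots,\Omega_m$,
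up to translation, correspond to its bi-infinite paths, up to shift.
\end{theorem}
\begin{proof}
Consider tilings with a chosen tile whose hull starts at $0$. List the
tiles whose hulls meet $[-6,6]$, beginning with the chosen one. Record their
types and the intervals $[r\eps,(r+1)\eps)$ containing their left ends.
There are finitely many records. If two tilings have the same record, then
Lemma~\ref{lem:rigid} applies in both directions, with displacement zero on
the chosen tile. So they have the same tiles with hulls meeting $[-1,1]$.
Since $x_{n+1}-x_n\le1$, these tiles determine the state at $0$, the next
state, and the label. Thus the graph is finite.

A tiling determines a path. Conversely, given a path, use its labels as the
gaps of a sequence $(x_n)$. At each $x_n$ place the tiles of the $n$th state
whose hulls start there. Along every edge, the tiles of the second state
that start earlier are exactly the tiles of the first state whose hulls
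reach the second point. It follows that the placed tiles whose hulls
contain $x_n$ are exactly those of the $n$th state. They cover
$(x_n,x_{n+1})$ once, because the edge occurs in a tiling, and no other
hull meets this interval. The two constructions are inverse to each other.
\end{proof}

\section{An example at level five}\label{sec:example}

Put
\[
 E=\bigcup_{r\ge1}[4^{-r},2\cdot4^{-r}],\qquad
 U_a=\bigl([0,a]\setminus(E+a-1)\bigr)\cup(E+a)
\]
for each integer $a\ge2$. The integer translates of $U_a$ form an $a$-fold
tiling. We shall show that $U_2$ and $\sqrt2\,U_3$ admit a five-fold tiling
but no periodic one.

\subsection{The mask equations}

Let $\sigma_1,\sigma_2$ be the combs of any $k$-fold tiling by $U_a$ and
$\sqrt2\,U_b$. Fix $x\in\R$. For large $r$, the jump of $\one_{U_a+t}$ at
$x+4^{-r}$ is
\[
 \begin{cases}
  1,&t=x-a,\\ -1,&t=x-a+1,\\ 0,&\text{otherwise.}
 \end{cases}
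\]
A translate of $\sqrt2\,U_b$ has no jump there for large $r$. Indeed, if
its jumps accumulate at $x$, those just to the right of $x$ are at
irrational distances from it. Only finitely many tiles meet a neighbourhood
of $x$, and their jumps sum to zero. Hence
$\sigma_1(x-a)=\sigma_1(x-a+1)$. The points $x+\sqrt2\cdot4^{-r}$ give the
corresponding statement for $\sigma_2$, so
\begin{equation}\label{ex:masks}
 (\delta_0-\delta_1)*\sigma_1=0,\qquad
 (\delta_0-\delta_{\sqrt2})*\sigma_2=0.
\end{equation}
In Proposition~\ref{prop:system} we may take $J=\varnothing$,
$q=(\delta_0-\delta_1)*(\delta_0-\delta_{\sqrt2})$, and
$P=\operatorname{diag}(q,q)$.

By~\eqref{ex:masks}, the tilings consist precisely of $N_1$ cosets of $\Z$
for the first set and $N_2$ cosets of $\sqrt2\,\Z$ for the second, where
\[
 k=aN_1+bN_2.
\]
If $N_1,N_2>0$, a period must belong to $\Q\cap\sqrt2\,\Q=\{0\}$. For
$(a,b,k)=(2,3,5)$, the only solution is $N_1=N_2=1$. Five-fold tilings
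therefore exist, and none is periodic.

\subsection{The remaining levels}

The same conclusion holds whenever $a+b=k$ and neither $a$ nor $b$ divides
$k$. For odd $k\ge5$, take $a,b=(k\mp1)/2$. These numbers are at least $2$
and are coprime to $k$. For even $k\ge8$, take $a,b=k/2\mp1$. These are at
least $3$, and each has greatest common divisor at most $2$ with $k$. This
covers every $k\notin\{1,2,3,4,6\}$ and completes the proof of
Corollary~\ref{cor:sets}.

\end{document}
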